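# Critical saturated designs are optimal: a proof by the mean value theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hu, Yang and Stufken (2015) proved that, under the Yang–Stufken condition, every feasible critical point of a design criterion, viewed as a function of support points and weights, is a global optimum. We give a one-page proof from the mean value theorem and the tangent inequality for concave functions. It treats the four cases of the theorem at once and needs no complete class theorem, moment theory, determinants or implicit functions. A short supplement extends the result to nondifferentiable criteria, singular information matrices and one-sided conditions at the boundary.

## 1. The theorem

### Setting

We use the setting of Hu, Yang and Stufken [3]. Write $\succeq$ for the Loewner order and $\langle X,Y\rangle=\operatorname{tr}(XY)$ for symmetric matrices.

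Let $I$ be an interval with endpoints $A<B$, possibly infinite. For $c\in I$, let $C(c)\succeq0$ be a $d\times d$ matrix. A *design* $\eta$ is a finitely supported probability measure on $I$, and its information matrix is $C_\eta=\int C\,d\eta$.

A *criterion* $\Phi$ is a real function on the nonnegative definite matrices that is concave and isotonic (nondecreasing for $\succeq$). A design is *$\Phi$-optimal* if it maximizes $\Phi(C_\eta)$ over all designs. In [3] the information matrix is $PC_\eta P^T$ for a fixed nonsingular $P$, which we absorb into $\Phi$.

Let $C_{22}$ be a lower right principal block of $C$. Suppose that every entry of $C$ outside this block is a linear combination of $1,\Psi_1,\dots,\Psi_{k-1}$. Define
$$
D_1u=u',\qquad f_\ell=D_\ell\Psi_\ell,\qquad D_{\ell+1}u=(D_\ell u/f_\ell)'\qquad(1\le \ell<k),
$$
and put
$$
\mathcal Lu=f_1\cdots f_{k-1}\,D_ku,\qquad F=\mathcal LC_{22},
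$$
with operators acting entrywise. These $f_\ell$ and $F$ are the $f_{\ell,\ell}$ and $\mathbf F$ of [3]. As there, all the derivatives are assumed to exist, and the $f_\ell$ have no zeros.

The *Yang–Stufken condition* [10] is that one of the following cases holds throughout $I$.

| Case | $k$ | Sign of $F$ | Fixed points |
|---|---|---|---|
| (a) | $2m-1$ | $F\prec0$ | $A$ |
| (b) | $2m-1$ | $F\succ0$ | $B$ |
| (c) | $2m$ | $F\prec0$ | none |
| (d) | $2m-2$ | $F\succ0$ | $A,B$ |

A design $\xi$ is *feasible* if it has exactly $m$ support points $c_1<\dots<c_m$, including the fixed points, with weights $\omega_i>0$. Its other support points are *free*. Let $Z$ list the free points and $\omega_2,\dots,\omega_m$, with $\omega_1=1-\sum_{i\ge2}\omega_i$. Write $C_Z=C_\xi$ and $\tilde\Phi(Z)=\Phi(C_Z)$.

**Theorem 1** ([3, Theorem 2.2]). *Assume the Yang–Stufken condition, and let $\Phi$ be a criterion that is differentiable on the positive definite matrices. Then every feasible critical point of $\tilde\Phi$ gives a $\Phi$-optimal design.*

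The paper [3] passes freely between $c$ and the original covariate $x$. A smooth change of coordinate, with $dc/dx\ne0$, preserves critical points, so we work with $c$ throughout.

### The previous proof

The only earlier proof I know is the one in the Appendix of [3]. It has four ingredients.

1. It imports the complete class theorem and the existence of dominating designs with prescribed generalized moments. These results are due to Yang [9] and Yang and Stufken [10]; see also Dette and Melas [1] and Dette and Schorning [2].
2. It proves that the Jacobian of the moment equations is nonsingular, by reducing it to a Chebyshev determinant.
3. It applies the implicit function theorem, and then extends the implicit function smoothly to designs with a zero weight.
4. It mixes the critical design with a better one and removes the extra support points one at a time. This produces a smooth ascending path of $m$-point designs.

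### What is new

The proof in Section 2 uses none of these four steps. The critical point equations give the usual sensitivity function $k$ zeros, counted with multiplicity. We show that these zeros already force it to be nonpositive, which proves optimality.

The same argument gives a stronger theorem. Call a direction $h$ *admissible* at $Z$ if $Z+th$ is feasible for all small $t>0$.

**Theorem 2.** *Assume the Yang–Stufken condition, and let $\Phi$ be any criterion. If $Z$ is feasible but not $\Phi$-optimal, then there are an admissible $h$ and a $\gamma>0$ such that*
$$
\tilde\Phi(Z+th)\ge\tilde\Phi(Z)+\gamma t\qquad\text{for all small }t>0 .
$$

The proof in [3] takes the information matrix of an $m$-point design to be positive definite, and Section 2 alone replaces that proof. Section 3 proves Theorem 2, which also covers critical points with a singular information matrix.

The tools are classical. Iterating the mean value theorem along a factored differential operator goes back to Pólya [7]. One-sided bounds with double contact at interior nodes are Markov's device in moment problems; see [4]. The last step of Section 2 is the easy half of the equivalence theorem [5, 6]. Zeros of the sensitivity function are commonly counted to bound the support of a design already known to be optimal, whereas here the count proves optimality. Convex duality for nonsmooth criteria, as used in Section 3, is also standard [8]. No result from these references is assumed below.

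## 2. The proof

Put $\varepsilon=-1$ if $B$ is fixed, and $\varepsilon=1$ otherwise. In all four cases,
$$
k=m+\#\{\text{free points}\},\qquad \varepsilon F\preceq0. \tag{1}
$$
Since $D_{\ell+1}\Psi_\ell=(f_\ell/f_\ell)'=0$, the linear operator $\mathcal L$ annihilates $1,\Psi_1,\dots,\Psi_{k-1}$. Hence
$$
\varepsilon\,\mathcal LC=\begin{pmatrix}0&0\\0&\varepsilon F\end{pmatrix}\preceq0. \tag{2}
$$

Say that a function $v$ *alternates at* the points $t_1>\dots>t_n$ if the numbers $(-1)^{j-1}v(t_j)$ are nonnegative and not all zero.

**Lemma 1.** *If $\mathcal Lu$ exists and $u'$ alternates at $k$ points, then $\mathcal Lu>0$ somewhere.*

*Proof.* Suppose that a differentiable $v$ alternates at $n\ge2$ points, and put $a_j=(-1)^{j-1}v(t_j)$. The mean value theorem gives $s_j\in(t_{j+1},t_j)$ with
$$
(-1)^{j-1}v'(s_j)=\frac{a_j+a_{j+1}}{t_j-t_{j+1}}.
$$
So $v'$ alternates at $n-1$ points. Division by a positive function preserves alternation. Starting from $v_1=u'$ and setting $v_{\ell+1}=(v_\ell/|f_\ell|)'$, we conclude that $v_k$ alternates at one point, that is, it is positive there.

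Each $f_\ell$ is a derivative without zeros, so it has constant sign by Darboux's theorem. Therefore $\mathcal Lu=|f_1\cdots f_{k-1}|\,v_k$. ∎

**Lemma 2.** *Let $\xi$ be feasible, let $N\succeq0$, and put $g(c)=\langle N,C(c)-C_\xi\rangle$. If $g$ vanishes at every support point and $g'$ vanishes at every free point, then $g\le0$ on $I$.*

*Proof.* Suppose $g(y)>0$. The $m+1$ distinct points $y,c_1,\dots,c_m$ bound $m$ consecutive gaps. Inside each gap, mark a point where $g'$ equals the slope of the chord of $g$ over that gap. Also mark the free points. By (1), there are $k$ marked points $t_1>\dots>t_k$.

Let $r$ of them lie to the right of $y$. The chord ending at $y$ rises, the chord starting at $y$ falls, and all other chords are horizontal. Thus
$$
g'(t_r)<0\ \text{ if }r\ge1,\qquad g'(t_{r+1})>0\ \text{ if }r<k,\qquad g'(t_j)=0\ \text{ for all other }j. \tag{3}
$$
Each free point to the right of $y$ contributes two marks to $r$: itself and the mark in the gap on its left. A fixed point at $B$ contributes one. Hence $(-1)^r=\varepsilon$, and (3) shows that $\varepsilon g'$ alternates at $t_1,\dots,t_k$.

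By Lemma 1, $\varepsilon\mathcal Lg>0$ somewhere. But (2) gives $\varepsilon\mathcal Lg=\langle N,\varepsilon\mathcal LC\rangle\le0$ everywhere, a contradiction. ∎

**Proof of Theorem 1 for $C_\xi\succ0$.** Let $\xi$ be the critical design and put $N=\nabla\Phi(C_\xi)$. By concavity,
$$
\Phi(X)-\Phi(C_\xi)\le\langle N,X-C_\xi\rangle\qquad\text{for all }X\succeq0. \tag{4}
$$
Taking $X=C_\xi+ww^T$ and using isotonicity shows that $N\succeq0$.

With $g$ as in Lemma 2, the critical point equations are
$$
\frac{\partial\tilde\Phi}{\partial\omega_i}=g(c_i)-g(c_1)=0\quad(i\ge2),\qquad
\frac{\partial\tilde\Phi}{\partial c_i}=\omega_i\,g'(c_i)=0\quad(c_i\text{ free}).
$$
Since $\sum_i\omega_ig(c_i)=0$, all the $g(c_i)$ vanish. Lemma 2 gives $g\le0$. By (4), every design $\eta$ satisfies
$$
\Phi(C_\eta)-\Phi(C_\xi)\le\int g\,d\eta\le0. \qquad ∎
$$

**Remark.** Positive definiteness of $C_\xi$ is automatic if the free points are interior and some design is nonsingular. Indeed, suppose $C_\xi w=0$ and take $N=ww^T$. Then $g=w^TCw$ is nonnegative and vanishes on the support, so $g'$ vanishes at the free points. Lemma 2 gives $g\equiv0$. Thus $w$ lies in the kernel of every information matrix, and $w=0$.

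## 3. Nonsmooth criteria, singular matrices and boundary points

First, Lemma 2 needs only an inequality at a free point that happens to be an endpoint.

- If $B$ is a free point, then $t_1=B$ and $\varepsilon=1$. Alternation of $\varepsilon g'$ requires only $g'(B)\ge0$.
- If $A$ is a free point, then $t_k=A$ and $(-1)^k=\varepsilon$. Alternation requires only $g'(A)\le0$.

We use the lemma in this form, with a separating hyperplane in place of the gradient.

**Proof of Theorem 2.** Let $\xi$ be the design given by $Z$, and choose $\eta$ with $\Phi(C_\eta)>\Phi(C_\xi)$. For a small enough $\delta\in(0,1)$, the matrix $Y=(1-\delta)C_\eta$ satisfies
$$
\Phi(Y)\ge(1-\delta)\Phi(C_\eta)+\delta\Phi(0)>\Phi(C_\xi).
$$

Let $V$ be the sum of the ranges of all the $C(c)$. Finitely many of these ranges span $V$, so some design $\zeta$ has $C_\zeta$ positive definite on $V$. We work in the space of symmetric matrices with range in $V$, which contains every $C(c)$ and $C'(c)$. In this space, let $\mathcal P$ be the open convex cone of matrices that are positive definite on $V$.

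The admissible directions form a convex cone $K$: the only restriction is that a free point at an endpoint cannot move outward. If $h\in K$ changes $\omega_i$ at rate $\alpha_i$ and each free $c_i$ at rate $\beta_i$, then $C_{Z+th}=C_\xi+tJh+o(t)$, where
$$
Jh=\sum_{i\ge2}\alpha_i\bigl(C(c_i)-C(c_1)\bigr)+\sum_{c_i\text{ free}}\beta_i\,\omega_i\,C'(c_i). \tag{5}
$$

We claim that $C_\xi-Y+Jh\in\mathcal P$ for some $h\in K$. If not, separate the convex set $C_\xi-Y+JK$ from the open cone $\mathcal P$. This gives a nonzero $N\succeq0$, with range in $V$, such that
$$
\langle N,C_\xi-Y+Jh\rangle\le0\qquad\text{for all }h\in K. \tag{6}
$$
Scaling $h$ shows that $\langle N,Jh\rangle\le0$ on $K$.

Put $g=\langle N,C-C_\xi\rangle$. The $\alpha_i$ in (5) are unrestricted, so the $g(c_i)$ are all equal, and hence zero. Varying the $\beta_i$ gives $g'=0$ at interior free points and the inequalities above at free endpoints. Lemma 2 therefore gives $g\le0$. Integrating against $(1-\delta)\eta+\delta\zeta$ yields
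$$
\langle N,C_\xi\rangle\ge\langle N,Y\rangle+\delta\langle N,C_\zeta\rangle>\langle N,Y\rangle .
$$
This contradicts (6) at $h=0$ and proves the claim.

For the claimed $h$ and all small $t>0$,
$$
C_{Z+th}-\bigl[(1-t)C_\xi+tY\bigr]=t\bigl(C_\xi-Y+Jh+o(1)\bigr)\succeq0 .
$$
Isotonicity and concavity now give the theorem with $\gamma=\Phi(Y)-\Phi(C_\xi)$. ∎

At a critical point, $\tilde\Phi(Z+th)=\tilde\Phi(Z)+o(t)$ for every admissible $h$. So Theorem 2 implies Theorem 1 whatever the rank of $C_\xi$.

Theorem 2 also shows that every feasible local maximum of $\tilde\Phi$ is globally optimal, for every criterion. This applies in two situations that [3, Section 5] leaves outside its method: $E$-optimality with a multiple smallest eigenvalue, and optima with a free point on the boundary, where the gradient need not vanish.
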